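\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\wt}{wt}
\newcommand{\D}[1]{\partial_t^{(#1)}}
\newcommand{\kb}{\overline{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\zAT}{\zeta_A^{\mathrm{AT}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Gamma values and multiple zeta values without Galois groups]{Independence of arithmetic gamma values, multiple zeta values and hyperderivatives of their deformations, without $t$-motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harada and Matsuzuki compared the Taylor coefficients at $t=\theta$ of two families of series, attached to arithmetic gamma values and to characteristic $p$ multiple zeta values. They showed that the resulting fields are algebraically independent over the field generated by the Taylor coefficients of $\Omega$. We give a short proof of this theorem, for an arbitrary finite set of indices. The only transcendence result we quote is the criterion of Anderson, Brownawell and Papanikolas. The rest is elementary algebra with difference equations.
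\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background in positive characteristic}
Put $A:=\mathbb{F}_q[\theta]$ and $k:=\mathbb{F}_q(\theta)$. Let $\mathbb{C}_\infty$ be the completed algebraic closure of $\mathbb{F}_q((1/\theta))$, and let $\kb$ be the algebraic closure of $k$ in it. The twists and the hyperderivatives of a power series $f=\sum_i a_it^i$ over $\mathbb{C}_\infty$ are
\[
 f^{(m)}:=\sum_i a_i^{q^m}t^i\quad(m\in\mathbb{Z}),\qquad
 \D{j}f:=\sum_i\binom{i}{j}a_it^{i-j}\quad(j\geq0).
\]

Chang, Papanikolas, Thakur and Yu (\cite{CPTY10}) found all algebraic relations among Goss' arithmetic gamma values and Carlitz zeta values. They treated the gamma values at fractions with denominator $1-q^l$ through the values at $t=\theta$ of the twists of
\[
 \Omega_l:=(-\theta)^{\frac{-q^l}{q^l-1}}\prod_{m\geq1}\Bigl(1-\frac{t}{\theta^{q^{ml}}}\Bigr),
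\]
where a $(q^l-1)$th root of $-\theta$ has been chosen. We write $\Omega:=\Omega_1$. Its value at $t=\theta$ is the reciprocal of a Carlitz period.

An \emph{index} is a tuple $\bs=(s_1,\dots,s_d)$ of positive integers, and $\wt(\bs):=s_1+\dots+s_d$. Up to a factor in $k^\times$, Thakur's multiple zeta value $\zeta_A(\bs)$ is the value at $t=\theta$ of the Anderson--Thakur series (\cite{AT09})
\[
 \zAT(\bs):=\sum_{i_1>\dots>i_d\geq0}
 \frac{H_{s_1-1}^{(i_1)}\cdots H_{s_d-1}^{(i_d)}}{\mathbb{L}_{i_1}^{s_1}\cdots\mathbb{L}_{i_d}^{s_d}},
 \qquad \mathbb{L}_i:=(t-\theta^q)\cdots(t-\theta^{q^i}).
\]
Here the $H_{s-1}\in A[t]$ are the Anderson--Thakur polynomials (\cite{AT90}).

We fix integers $n\geq0$ and $l\geq1$ for the whole paper. For a finite set $I$ of indices, consider the fields
\begin{align*}
 K&:=\kb\bigl(\D{j}\Omega|_{t=\theta}\bigm|0\leq j\leq n\bigr),\\
 K_\Gamma&:=K\bigl(\D{j}\Omega_l^{(-i)}|_{t=\theta}\bigm|0\leq j\leq n,\ 0\leq i\leq l-1\bigr),\\
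 K_I&:=K\bigl(\D{j}\zAT(\bs)|_{t=\theta}\bigm|0\leq j\leq n,\ \bs\in I\bigr).
\end{align*}
Harada and Matsuzuki extended the result of \cite{CPTY10} as follows.

\begin{thm}[{\cite[Theorem 0.3]{HM24}}]\label{HM}
Assume that $I$ contains $(s_i,\dots,s_j)$ whenever $(s_1,\dots,s_d)\in I$ and $1\leq i\leq j\leq d$. Then
\begin{equation}\label{formula}
 \trdeg_{\kb}K_\Gamma K_I=\trdeg_{\kb}K_\Gamma+\trdeg_{\kb}K_I-\trdeg_{\kb}K.
\end{equation}
\end{thm}

They state this over $k$, which gives the same transcendence degrees. Their proof uses Papanikolas' Tannakian theory (\cite{P08}). It computes the dimensions of a chain of $t$-motivic Galois groups by induction, adding one hyperderivative of one series at a time. The results of \cite{HM24} have since been applied to polygamma values in \cite{Ha26}. Related theorems on hyperderivatives of periods are proved in \cite{MN26}, again through motivic Galois groups.

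We prove Theorem \ref{HM} with no $t$-motives, Tannakian categories or algebraic groups, in the following explicit form.

\begin{thm}\label{intro}
For every finite set $I$ of indices, the $(l-1)(n+1)$ values
\[
 \D{j}\Omega_l^{(-i)}|_{t=\theta}\qquad(1\leq i\leq l-1,\ 0\leq j\leq n)
\]
generate $K_\Gamma$ over $K$ and are algebraically independent over $K_I$. In particular, \eqref{formula} holds.
\end{thm}

Theorem \ref{main} below also covers the version \cite[Theorem 6.4]{HM24}, in which other polynomials may replace the $H_{s-1}$.

The idea is the following. The criterion of \cite{ABP04} reduces the problem to one about functions. We take a minimal linear relation among monomials in the zeta series, with coefficients in a field $E$ built from the gamma series. The field $E$ is chosen so that $\Omega$ is transcendental over it. After twisting the relation, we see that each coefficient in turn is either a constant or the \emph{only} solution in $E$ of a first order difference equation. By uniqueness it does not change when the gamma series are rescaled, so it does not involve them. The underlying fact, that the zeta series have positive weight, is also what drives the commutator computations in \cite{CPTY10} and \cite[\S6]{HM24}.

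\subsection{Background in characteristic 0}
By H\"older's theorem (\cite{H87}), Euler's gamma function and its derivatives are algebraically independent over $\mathbb{C}(z)$. Ostrowski (\cite{O19}) gave a short proof by applying $\Gamma(z+1)=z\Gamma(z)$ to a minimal relation. Our proof of Proposition \ref{holder} is his argument, adapted to the equation $\Omega_l^{(-l)}=(t-\theta)\Omega_l$. The statement of that proposition is not new. It is due to Maurischat (\cite{M18}) for $l=1$, and in \cite[\S3]{HM24} it is deduced for all $l$ from a theorem of Namoijam.

Section \ref{sec:pre} contains notation and the criterion of \cite{ABP04}. Section \ref{sec:eq} sets up the difference equations. Sections \ref{sec:gamma} and \ref{sec:zeta} treat the gamma series and the zeta series, and Section \ref{sec:main} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
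\setlength{\leftskip}{0.6cm}
\item[$|\cdot|_\infty=$] the absolute value of $\mathbb{C}_\infty$ with $|\theta|_\infty=q$.
\item[$\mathbb{T}=$] the ring of power series in $t$ over $\mathbb{C}_\infty$ whose coefficients tend to $0$.
\item[$\|f\|_\infty=$] the largest absolute value of a coefficient of $f\in\mathbb{T}$.
\item[$\mathbb{L}=$] the field of fractions of $\mathbb{T}$.
\item[$F=$] the subfield $\kb(t)$ of $\mathbb{L}$.
\item[$\sigma=$] the automorphism $f\mapsto f^{(-l)}$ of $\mathbb{L}$.
\item[$\theta_i=$] $\theta^{q^{-i}}$, for $0\leq i\leq l-1$.
\item[$\lambda=$] $(t-\theta_0)\cdots(t-\theta_{l-1})$.
\item[$\omega_i=$] $\Omega_l^{(-i)}$, for $0\leq i\leq l-1$.
\item[$y_{ij}=$] $\D{j}\omega_i$, for $0\leq i\leq l-1$ and $0\leq j\leq n$.
\item[$Jf=$] $\sum_{j=0}^n(\D{j}f)X^j\in\mathbb{L}[X]/(X^{n+1})$, for $f\in\mathbb{T}$.
\end{itemize}

Since $Jf$ is the truncation of $f(t+X)$, the map $J$ is a ring homomorphism. It commutes with twisting, where twisting fixes $X$. If $f\neq0$, then $Jf$ is a unit.

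\begin{lem}[{cf.\ \cite[Lemma 3.3.2]{P08}}]\label{const}
If $f\in\mathbb{L}$ and $\sigma f=f$, then $f\in\mathbb{F}_{q^l}(t)\subset F$.
\end{lem}

\begin{proof}
By Weierstrass preparation, the ideal $\{b\in\mathbb{C}_\infty[t]\mid bf\in\mathbb{T}\}$ is nonzero. It is $\sigma$-stable, so $\sigma$ fixes its monic generator $b$, and hence also $bf$. The coefficients of $b$ and $bf$ therefore lie in $\mathbb{F}_{q^l}$. As they tend to $0$, both series are polynomials.
\end{proof}

\subsection{The Anderson--Brownawell--Papanikolas criterion}

\begin{defn}
A column vector $\psi$ with entries in $\mathbb{T}$ is \emph{admissible} if $\psi^{(-1)}=\Phi\psi$ for a square matrix $\Phi$ over $\kb[t]$ with $\det\Phi=c(t-\theta)^m$, where $c\in\kb^\times$ and $m\geq0$.
\end{defn}

\begin{thm}[{\cite[Theorem 3.1.1 and Proposition 3.1.3]{ABP04}}]\label{ABP}
Let $\psi$ be admissible. Then its entries are entire. For each row vector $\rho$ over $\kb$ with $\rho\,\psi(\theta)=0$, there is a row vector $P$ over $\kb[t]$ with $P\psi=0$ and $P(\theta)=\rho$.
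\end{thm}

The next consequence goes back to \cite[\S5]{P08}. We include the standard deduction to make clear that it needs no Galois theory.

\begin{cor}\label{transfer}
If $\psi$ is admissible, then $\trdeg_FF(\psi)=\trdeg_{\kb}\kb(\psi(\theta))$.
\end{cor}

\begin{proof}
We may append the entry $1$ to $\psi$. The Kronecker power $\psi^{\otimes m}$ is admissible, and it lists the monomials of degree at most $m$ in the entries of $\psi$. The $\kb[t]$-linear relations among its entries form a saturated submodule $N$ of a free module, hence a direct summand. So the specialization of $N$ at $t=\theta$ has dimension equal to the rank of $N$. By Theorem \ref{ABP}, this specialization is the space of all $\kb$-linear relations among the entries of $\psi^{\otimes m}(\theta)$. Thus the $F$-span of the monomials and the $\kb$-span of their values have the same dimension. For large $m$, these two dimensions are Hilbert polynomials in $m$ whose degrees are the two transcendence degrees.
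\end{proof}

\section{Difference equations and their prolongations}\label{sec:eq}

The equations in this section come from \cite{CPTY10}, \cite{AT09} and \cite{C14}, and the way of including hyperderivatives is Maurischat's prolongation (\cite{M18}).

The product defining $\Omega_l$ shows that $\omega_i(\theta)\neq0$ and that
\begin{equation}\label{eq:omega}
 \sigma\omega_i=(t-\theta_i)\omega_i,\qquad \Omega^{(-1)}=(t-\theta)\Omega,\qquad\sigma\Omega=\lambda\Omega.
\end{equation}
It also shows that $\Omega=\kappa\,\omega_0\cdots\omega_{l-1}$ for some $\kappa\in\kb^\times$. Applying $J$, we get
\begin{align}
 \sigma(J\omega_i)&=(t-\theta_i+X)\,J\omega_i,\label{eq:jet}\\
 J\Omega&=\kappa\,J\omega_0\cdots J\omega_{l-1}.\label{eq:prod}
\end{align}

We fix polynomials $u_1,u_2,\ldots\in\kb[t]$ with $\|u_s\|_\infty<|\theta|_\infty^{sq/(q-1)}$. The choice $u_s=H_{s-1}$ satisfies this bound (\cite{AT90}, \cite{C14}). The bound says that $\|\Omega^su_s\|_\infty<1$, so
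\[
 \sL_\bs:=\sum_{i_1>\dots>i_d\geq0}(\Omega^{s_1}u_{s_1})^{(i_1)}\cdots(\Omega^{s_d}u_{s_d})^{(i_d)}
\]
converges in $\mathbb{T}$. We put $\sL_\emptyset:=1$. Twisting by $-1$ and separating the terms with $i_d=0$ gives
\begin{equation}\label{eq:L}
 \sL_\bs^{(-1)}=\sL_\bs+(t-\theta)^{s_d}u_{s_d}^{(-1)}\,\Omega^{s_d}\sL_{\bs'},\qquad\bs':=(s_1,\dots,s_{d-1}).
\end{equation}

We call a finite set $I$ of indices \emph{closed} if it contains all nonempty initial segments of its members. Put
\[
 \mathcal{Z}:=\{\D{j}\Omega\mid0\leq j\leq n\}\cup\{\D{j}\sL_\bs\mid0\leq j\leq n,\ \bs\in I\},
\]
and let $\mathcal{Y}$ be the set of all $y_{ij}$.

\begin{lem}\label{values}
Let $I$ be closed, and let $S$ be $\mathcal{Z}$ or $\mathcal{Z}\cup\mathcal{Y}$. Then the elements of $S$ are entire, and $\trdeg_FF(S)=\trdeg_{\kb}\kb(S|_{t=\theta})$.
\end{lem}

\begin{proof}
The vectors
\[
 (\Omega),\qquad(\omega_i)_{0\leq i\leq l-1},\qquad
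 \bigl(\Omega^{s_{i+1}+\dots+s_d}\sL_{(s_1,\dots,s_i)}\bigr)_{0\leq i\leq d}\quad(\bs\in I)
\]
are admissible. Indeed, the second twists to $(\omega_1,\dots,\omega_{l-1},(t-\theta)\omega_0)$. For the third, \eqref{eq:L} gives a triangular matrix with powers of $t-\theta$ on the diagonal.

Stack these vectors into one vector $\psi$, with matrix $\Phi$, leaving out the second if $S=\mathcal{Z}$. The Leibniz rule gives $(\D{j}\psi)^{(-1)}=\sum_{h\leq j}(\D{j-h}\Phi)\,\D{h}\psi$. Hence $(\D{j}\psi)_{0\leq j\leq n}$ is admissible, with a block triangular matrix whose diagonal blocks are $\Phi$. Its entries include all elements of $S$, and they are polynomials over $\mathbb{F}_q$ in these elements. Now apply Theorem \ref{ABP} and Corollary \ref{transfer}.
\end{proof}

\section{Hypertranscendence of the series associated to arithmetic gamma values}\label{sec:gamma}

In this section we show that the $y_{ij}$ can be treated as independent variables, and we deduce our key lemma.

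\begin{prop}\label{holder}
The $l(n+1)$ series $y_{ij}$ are algebraically independent over $F$.
\end{prop}

\begin{proof}
Take variables $Y=(Y_{ij})$, and order their monomials lexicographically with $Y_{ij}>Y_{i,j-1}$. By \eqref{eq:jet}, $\sigma$ acts on the vector $(y_{ij})$ through the linear map $M(t)$ given by
\[
 (M(t)Y)_{ij}=(t-\theta_i)Y_{ij}+Y_{i,j-1},\qquad Y_{i,-1}:=0.
\]
Suppose that there is a nonzero relation $P(t,Y)\in\kb[t][Y]$. Choose one with the least leading monomial and with coprime coefficients. Let $P^\sigma$ be obtained by applying $\sigma$ to the coefficients. Then $P^\sigma(t,M(t)Y)$ is a relation with the same leading monomial, so minimality gives
\begin{equation}\label{eq:P}
 P^\sigma(t,M(t)Y)=R(t)\,P(t,Y)
\end{equation}
with $R\in F^\times$. Since the coefficients of $P$ are coprime, $R$ is a polynomial. Comparing leading terms shows that $\deg R$ is the total degree of the leading monomial, which is positive. So $R$ has a root $\alpha\in\kb$.

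The polynomial $P^\sigma(\alpha,Y)$ is nonzero by coprimality, and it vanishes on the image of $M(\alpha)$. Hence $M(\alpha)$ is singular, that is, $\alpha=\theta_i$ for some $i$. The image of $M(\theta_i)$ is the hyperplane $H=\{Y_{i0}=0\}$.

Let $B$ be the set of $\beta\in\kb$ such that $Y_{i0}$ divides $P(\beta,Y)$. We have $(\sigma g)(\beta)^{q^l}=g(\beta^{q^l})$ for $g\in\kb[t]$, so $\beta^{q^l}\in B$ exactly when $P^\sigma(\beta,Y)$ vanishes on $H$. Thus $\theta_i^{q^l}\in B$. If $\beta\in B\setminus\{\theta_0,\dots,\theta_{l-1}\}$, then $M(\beta)H=H$, and \eqref{eq:P} gives $\beta^{q^l}\in B$. Therefore $B$ contains the infinitely many elements $\theta^{q^{ml-i}}$ with $m\geq1$, and so $Y_{i0}$ divides $P$. As $y_{i0}\neq0$, the quotient $P/Y_{i0}$ is a smaller relation, a contradiction.
\end{proof}

From now on, $\mathbf{y}$ denotes the family of the $(l-1)(n+1)$ series $y_{ij}$ with $i\geq1$. We define
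\[
 E_0:=F\bigl((\D{j}\Omega)/\Omega\bigm|1\leq j\leq n\bigr),\qquad E:=E_0(\mathbf{y}).
\]
Twisting by $-1$ multiplies $J\Omega/\Omega$ by $1+X/(t-\theta)$, so it maps $E_0$ into itself. Hence $\sigma E_0\subset E_0$, and $\sigma E\subset E$ by \eqref{eq:jet}.

The field $E(\Omega)$ is generated over $F$ by $n+(l-1)(n+1)+1=l(n+1)$ elements, and it contains every $y_{ij}$ by \eqref{eq:prod}. By Proposition \ref{holder}, these generators are algebraically independent. In particular,
\begin{equation}\label{eq:free}
 \text{$\mathbf{y}$ is algebraically independent over $E_0$, and $\Omega$ is transcendental over $E$.}
\end{equation}

\begin{lem}\label{key}
Let $w\geq1$ and $f\in E$. If $\lambda^w\sigma f-f\in E_0$, then $f\in E_0$.
\end{lem}

\begin{proof}
Let $c=(c_1,\dots,c_{l-1})$ be a tuple of units of $\mathbb{F}_q(t)[X]/(X^{n+1})$, and let $c\mathbf{y}$ be the family of the coefficients of $c_1J\omega_1,\dots,c_{l-1}J\omega_{l-1}$. By \eqref{eq:free}, the invertible linear substitution $\mathbf{y}\mapsto c\mathbf{y}$ defines an automorphism $\gamma$ of $E$ over $E_0$. It commutes with $\sigma$, by \eqref{eq:jet} and because $\sigma c_i=c_i$.

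Hence $g:=\gamma f-f$ satisfies $\lambda^w\sigma g=g$. This says that $\sigma$ fixes $\Omega^wg$, so $\Omega^wg\in F$ by Lemma \ref{const}. Since $\Omega$ is transcendental over $E$, we get $g=0$.

Write $f=P(\mathbf{y})/Q(\mathbf{y})$ with polynomials $P,Q$ over $E_0$. We have shown that the polynomial $P-fQ$ over $E$ vanishes at every point $c\mathbf{y}$. The tuples $c$ are Zariski dense in $E^{(l-1)(n+1)}$ because $\mathbb{F}_q(t)$ is infinite. The $E$-linear map $c\mapsto c\mathbf{y}$ is invertible because each $J\omega_i$ is a unit. So $P=fQ$, and comparing coefficients gives $f\in E_0$.
\end{proof}

\section{Linear relations among the series associated to multiple zeta values}\label{sec:zeta}

In this section we show that extending scalars from $E_0$ to $E$ creates no new linear relation among monomials in $\Omega$ and the $\D{j}\sL_\bs$. The simplest case already shows the mechanism.

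\begin{eg}
By \eqref{eq:L}, we have $\sigma\sL_{(s)}=\sL_{(s)}+v\,\Omega^s$ for some $v\in\kb[t]$. Suppose that $\sL_{(s)}=f\Omega^s+g$ with $f,g\in E$. Applying $\sigma$ and comparing coefficients gives $\lambda^s\sigma f-f=v$ and $\sigma g=g$. So $f\in E_0$ by Lemma \ref{key}, and $g\in E_0$ by Lemma \ref{const}.
\end{eg}

Let $I$ be closed. By a \emph{monomial} we now mean an expression
\[
 e=\Omega^w\prod_{\nu=1}^m\D{j_\nu}\sL_{\bs_\nu}\qquad(w,m\geq0,\ 0\leq j_\nu\leq n,\ \bs_\nu\in I).
\]
The \emph{order} of this expression is $w$, and its \emph{weight} is $w+\sum_\nu\wt(\bs_\nu)$. Fix $W\geq0$, and list the finitely many monomials of weight at most $W$ by non-increasing order. Delete each one that lies in the $E_0$-span, inside $\mathbb{L}$, of its predecessors. Let $e_1,\dots,e_r$ be those that remain, and let $w_1\geq\dots\geq w_r$ be their orders.

Let $V_w$ be the $E_0$-span of the monomials of weight at most $W$ and order at least $w$. By construction, the $e_a$ with $w_a\geq w$ form an $E_0$-basis of $V_w$.

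\begin{prop}\label{linear}
The series $e_1,\dots,e_r$ are linearly independent over $E$.
\end{prop}

\begin{proof}
The coefficients of $J(\Omega^s)=\Omega^s(J\Omega/\Omega)^s$ lie in $E_0\,\Omega^s$. So applying $J$ to \eqref{eq:L} gives
\[
 (\D{j}\sL_\bs)^{(-1)}\in\D{j}\sL_\bs+\sum_{h\leq j}E_0\,\Omega^{s_d}\,\D{h}\sL_{\bs'}.
\]
The nonzero correction terms have weight $\wt(\bs)$ and positive order. Hence a monomial $e$ of order $w$ and weight at most $W$ satisfies $e^{(-1)}\in(t-\theta)^we+V_{w+1}$. In particular, twisting by $-1$ maps each $V_w$ into itself. Twisting $l$ times, we obtain
\begin{equation}\label{eq:tri}
 \sigma e_a=\lambda^{w_a}e_a+\sum_{b<a}v_{ab}\,e_b,\qquad v_{ab}\in E_0,\qquad v_{ab}=0\ \text{ if }w_b=w_a.
\end{equation}

Suppose that the proposition fails. Take the least $a$ for which $e_a=\sum_{b<a}f_be_b$ with $f_b\in E$. Then $e_1,\dots,e_{a-1}$ are linearly independent over $E$. We apply $\sigma$ to this relation, use \eqref{eq:tri}, and compare the coefficients of $e_b$:
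\begin{equation}\label{eq:coef}
 \lambda^{w_b}\sigma f_b-\lambda^{w_a}f_b=v_{ab}-\sum_{b<h<a}v_{hb}\,\sigma f_h\qquad(b<a).
\end{equation}
Since $e_1,\dots,e_a$ are linearly independent over $E_0$, some $f_b$ is not in $E_0$. Take the largest such $b$. Then the right-hand side of \eqref{eq:coef} lies in $E_0$.

If $w_b>w_a$, then Lemma \ref{key} with $w=w_b-w_a$ gives $f_b\in E_0$. If $w_b=w_a$, then $w_h=w_b$ for $b<h\leq a$, so the right-hand side is $0$. In that case $\sigma f_b=f_b$, and Lemma \ref{const} gives $f_b\in E_0$. Both cases contradict the choice of $b$.
\end{proof}

\section{A proof of the main result}\label{sec:main}

Let the polynomials $u_s$ be as in Section \ref{sec:eq}. For a finite set $I$ of indices, put
\[
 L_I:=\kb(\mathcal{Z}|_{t=\theta})=K\bigl(\D{j}\sL_\bs|_{t=\theta}\bigm|0\leq j\leq n,\ \bs\in I\bigr).
\]

\begin{thm}\label{main}
For every finite set $I$ of indices, the $(l-1)(n+1)$ values $\mathbf{y}(\theta)$ generate $K_\Gamma$ over $K$ and are algebraically independent over $L_I$. Consequently,
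\[
 \trdeg_{\kb}K_\Gamma L_I=\trdeg_{\kb}K_\Gamma+\trdeg_{\kb}L_I-\trdeg_{\kb}K.
\]
\end{thm}

\begin{proof}
Since $\omega_i(\theta)\neq0$, we can solve \eqref{eq:prod} for $J\omega_0$ both before and after setting $t=\theta$. Hence
\[
 F(\mathcal{Z}\cup\mathcal{Y})=F(\mathcal{Z})(\mathbf{y}),\qquad K_\Gamma=K(\mathbf{y}(\theta)),\qquad K_\Gamma L_I=L_I(\mathbf{y}(\theta)).
\]

Algebraic independence over a field implies it over every subfield. To prove the independence, we may therefore enlarge $I$ and assume that it is closed. The field $F(\mathcal{Z})$ is the field of fractions of the $E_0$-span of all monomials. Suppose that $\mathbf{y}$ satisfies a nonzero polynomial relation over $F(\mathcal{Z})$. After clearing denominators and choosing $W$ large, we can write it as
\[
 \sum_{a=1}^rP_a(\mathbf{y})\,e_a=0
\]
with polynomials $P_a$ over $E_0$, not all zero. Proposition \ref{linear} gives $P_a(\mathbf{y})=0$ for all $a$, which contradicts \eqref{eq:free}. So $\mathbf{y}$ is algebraically independent over $F(\mathcal{Z})$, and Lemma \ref{values} gives
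\begin{align*}
 \trdeg_{\kb}L_I(\mathbf{y}(\theta))-\trdeg_{\kb}L_I
 &=\trdeg_FF(\mathcal{Z})(\mathbf{y})-\trdeg_FF(\mathcal{Z})\\
 &=(l-1)(n+1).
\end{align*}
Thus $\mathbf{y}(\theta)$ is algebraically independent over $L_I$.

For any finite $I$, we now have independence over $L_I$ and over its subfield $K$. Therefore
\[
 \trdeg_{\kb}K_\Gamma L_I-\trdeg_{\kb}L_I=(l-1)(n+1)=\trdeg_{\kb}K_\Gamma-\trdeg_{\kb}K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{HM} and \ref{intro}]
Take $u_s=H_{s-1}$. By \eqref{eq:omega} we have $\Omega^{(i)}=\Omega/\mathbb{L}_i$, so $\sL_\bs=\Omega^{\wt(\bs)}\zAT(\bs)$. Since $\Omega$ has no zero on the disc $|t|_\infty\leq|\theta|_\infty$, the series $\zAT(\bs)$ converges there. We may therefore set $t=\theta$ in $J\sL_\bs=(J\Omega)^{\wt(\bs)}J\zAT(\bs)$. As $J\Omega|_{t=\theta}$ is a unit of $K[X]/(X^{n+1})$, we get $L_I=K_I$, and Theorem \ref{main} applies.
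\end{proof}

\end{document}
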